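\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\Gout}{G_{\rm out}}

\title{A Goldberg--Seymour Theorem for\\ Matchings and Coverings in Mixed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching forests and mixed edge covers extend matchings and edge covers to graphs that have both edges and arcs. Kir\'aly and Yokoi showed that a partition of a mixed graph into $k$ sets of either kind can always be made equitable. Deciding whether there is such a partition in the first place is NP-complete.

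We determine, within an additive error of one, the least number of matching forests and the greatest number of mixed edge covers into which a mixed graph can be partitioned. Each number equals its rounded fractional value unless that value is attained by a degree constraint. This extends the Goldberg--Seymour theorem to mixed graphs, strengthens Keijsper's Vizing-type theorem, and proves the mixed version of Gupta's co-density bound. The error of one cannot be avoided. The proof is a polynomial-time reduction to edge-coloring of undirected graphs.
\end{abstract}

\section{Introduction}

A mixed graph $G=(V,E\cup A)$ has a set $E$ of undirected edges and a set $A$ of directed arcs. We call the members of $E\cup A$ {\bf elements}. Parallel elements are allowed, and in this section there are no loops. Both endpoints of an edge count as its heads. A set $F\subseteq E\cup A$ is a {\bf matching forest} if it has no cycle when directions are ignored and no vertex is a head of two of its elements. It is a {\bf mixed edge cover} if every vertex can be reached from an endpoint of an edge of $F$ along a directed path in $F\cap A$, possibly of length $0$.

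Giles \cite{Giles} introduced matching forests to unify matchings and branchings. He solved the optimization problem and described the polytope, and Schrijver \cite{Schr00} showed that the description is totally dual integral. Kir\'aly and Yokoi \cite{KY} introduced mixed edge covers, which unify edge covers and bibranchings, and proved the corresponding results for them. Their main theorems say that if $G$ can be partitioned into $k$ matching forests, or into $k$ mixed edge covers, then the parts can be chosen to have almost equal sizes (see also Takazawa \cite{T22}). This paper is about the hypothesis of those theorems: for which $k$ does a partition exist?

\subsection*{Optimal Partitions in Mixed Graphs}

Let $\chi(G)$ be the least number of matching forests that partition $E\cup A$. Let $\xi(G)$ be the greatest number of disjoint mixed edge covers. A superset of a mixed edge cover is again one, so packing and partitioning are the same problem for covers. Both numbers are NP-hard to compute, already for undirected cubic graphs \cite{Holyer}.

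For $X\subseteq V$, let $H(X)$ consist of the edges with an endpoint in $X$ and the arcs entering $X$, and put $d(X):=|H(X)|$. We write $H(v)$ and $d(v)$ when $X=\{v\}$. The sets of edges and arcs lying inside $X$ are $E[X]$ and $A[X]$. A {\bf subpartition} $\cS$ is a family of disjoint nonempty subsets of $V$, called its classes. It is {\bf odd} if $|\cS|$ is odd. We define
\[
H(\cS):=\bigcup_{Z\in\cS}H(Z),\qquad d(\cS):=|H(\cS)|,\qquad
i(\cS):=|E[\cup\cS]|+\sum_{Z\in\cS}|A[Z]|,
\]
and $r(\cS):=\lceil|\cS|/2\rceil$.

\paragraph{Partitioning into Matching Forests.}
A matching forest contains at most $|{\cup\cS}|-r(\cS)$ of the elements counted by $i(\cS)$ \cite{Giles}. Hence $\chi(G)$ is at least each of
\[
\Delta(G):=\max_{v\in V}d(v),\qquad
\Gamma(G):=\max\left\{\frac{i(\cS)}{|{\cup\cS}|-r(\cS)}\ :\ \cS\text{ odd},\ |{\cup\cS}|\ge2\right\},
\]
where $\Gamma(G):=0$ if $|V|=1$. By \cite{Giles,Schr00}, the fractional version of $\chi(G)$ equals $\max\{\Delta(G),\Gamma(G)\}$.

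For digraphs, Frank \cite{Frank} showed that $\chi=\max\{\Delta,\lceil\Gamma\rceil\}$. For undirected graphs, Goldberg \cite{Goldberg} and Seymour \cite{Seymour} conjectured that $\chi\le\max\{\Delta+1,\lceil\Gamma\rceil\}$, and Chen, Jing and Zang \cite{CJZ} proved it. For mixed graphs, the best bound we know of is Keijsper's \cite{Keijsper} analogue of Vizing's theorem, $\chi\le\Delta+\mu$, where $\mu$ is the maximum multiplicity. That bound can be arbitrarily far from $\chi$. A supermodular extension of Vizing's theorem by Mizutani \cite{Mizutani} also involves a multiplicity term. Our first theorem removes the dependence on multiplicity.

\begin{theorem}\label{thm:mf}
Every mixed graph $G$ satisfies
\[
\max\{\Delta(G),\lceil\Gamma(G)\rceil\}\ \le\ \chi(G)\ \le\ \max\{\Delta(G)+1,\lceil\Gamma(G)\rceil\}.
\]
In particular, $\chi(G)=\lceil\Gamma(G)\rceil$ whenever $\Gamma(G)>\Delta(G)$.
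\end{theorem}

\paragraph{Partitioning into Mixed Edge Covers.}
A mixed edge cover meets $H(Z)$ for every nonempty $Z$, and an element lies in $H(Z)$ for at most two classes of a subpartition. So a mixed edge cover has at least $r(\cS)$ elements in $H(\cS)$. Call $X\subseteq V$ {\bf stable} if $X\ne\emptyset$ and $E[X]=\emptyset$; a stable set may span arcs. Define
\[
\delta(G):=\min\{d(X): X\text{ stable}\},\qquad
\Phi(G):=\min\left\{\frac{d(\cS)}{r(\cS)}\ :\ \cS\text{ odd}\right\}.
\]
Then $\xi(G)\le\Phi(G)\le\delta(G)$, and by \cite{KY} the fractional version of $\xi(G)$ equals $\Phi(G)$.

\begin{theorem}\label{thm:mec}
Every mixed graph $G$ satisfies
\[
\min\{\delta(G)-1,\lfloor\Phi(G)\rfloor\}\ \le\ \xi(G)\ \le\ \lfloor\Phi(G)\rfloor.
\]
In particular, $\xi(G)=\lfloor\Phi(G)\rfloor$ whenever $\Phi(G)<\delta(G)$.
\end{theorem}

For $A=\emptyset$ this is the statement of Gupta's co-density conjecture \cite{Gupta}. Cao, Chen, Ding, Jing and Zang \cite{CCDJZ} obtained that statement when the co-density is not an integer. Chen and Shan \cite{CS} obtained it when the multiplicity is at most $2$ or the bound is at most $6$. Our proof does not assume the undirected case.

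The Petersen graph has $\Delta=\Gamma=\delta=\Phi=3$, $\chi=4$ and $\xi=2$, so the error of one is needed in both theorems. Also, $\delta$ cannot be replaced by the minimum of $d(v)$ over single vertices. To see this, join each vertex of the Petersen graph to a new vertex of its own by $N\ge4$ arcs in each direction. Then $d(v)\ge N$ for all $v$, while still $\Phi=3$ and $\xi=2$.

\paragraph{Equitable Partitions and Algorithms.}
Together with \cite[Theorems 1.1--1.4]{KY}, our theorems give equitable partitions under explicit conditions. For each type of partition, the conditions miss at most one value of $k$ for which a partition exists.

\begin{corollary}\label{cor:eq}
If $k\ge\max\{\Delta(G)+1,\lceil\Gamma(G)\rceil\}$, then $G$ has a partition into $k$ matching forests. If $1\le k\le\min\{\delta(G)-1,\lfloor\Phi(G)\rfloor\}$, then $G$ has a partition into $k$ mixed edge covers. In both cases we can require that any two parts differ by at most $1$ in size, by at most $2$ in the number of edges, and by at most $2$ in the number of arcs. The first two of these bounds may be interchanged.
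\end{corollary}

Chen, Hao, Yu and Zang \cite{CHYZ} give a polynomial-time algorithm that edge-colors an undirected graph with $\max\{\Delta+1,\lceil\Gamma\rceil\}$ colors. By the next theorem, it yields algorithms with additive error one for both partition problems.

\begin{theorem}\label{thm:alg}
Given a polynomial-time algorithm for this edge-coloring problem, one can find in polynomial time a partition of a mixed graph into $\max\{\Delta+1,\lceil\Gamma\rceil\}$ matching forests, and also at least $\min\{\delta-1,\lfloor\Phi\rfloor\}$ disjoint mixed edge covers.
\end{theorem}

We derive Theorems \ref{thm:mf} and \ref{thm:mec} from one statement about covers in graphs with loops. The difficulty is that, by Edmonds' disjoint branchings theorem, the arcs impose a constraint on the edge colors at every vertex set. Only the so-called solid sets matter. In work on source location, B\'ar\'asz, Becker and Frank \cite{BBF} showed that the solid sets are subtrees of a single tree (see also \cite{HJ}). Our main idea is to slide the tail of each arc along this tree until it is next to the head. This can only make the coloring problem harder, yet in a smallest counterexample it preserves the hypotheses. Afterwards all directed cycles have length two, and the arcs can be eliminated locally.

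The auxiliary steps have precedents in undirected graphs. Edges are detached from vertices of large degree in \cite{CCDJZ}, tight odd sets are contracted in \cite{Seymour,CS}, and splitting off a pair of edges is a classical operation.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:op} describes six operations on mixed graphs. Section \ref{sec:mec} uses them to prove Theorem \ref{thm:mec}, and Section \ref{sec:mf} deduces Theorem \ref{thm:mf} and Keijsper's bound. Section \ref{sec:alg} proves Theorem \ref{thm:alg}.

\section{Covers, Subpartitions and Solid Sets}\label{sec:prelim}

From now on $E$ may contain {\bf loops}, that is, edges with a single endpoint. A loop at $v$ is counted once in $d(v)$ and belongs to $E[X]$ when $v\in X$. A vertex or vertex set is {\bf loop-free} if no loop is incident to it. Thus stable sets are loop-free. We write $\rho(X)$ for the number of arcs entering $X$, and we add a subscript to $d$, $H$ or $\rho$ to indicate the graph.

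A vertex $v$ is {\bf reached} in $F\subseteq E\cup A$ if a directed path in $F\cap A$ leads to $v$ from an endpoint of an edge of $F$. We call $F$ a {\bf cover} if all vertices are reached. An element $g\in F\cap H(v)$ {\bf feeds} $v$ in $F$ if it is an edge or the last arc of such a path. Paths do not repeat vertices.

Fix an integer $k\ge1$ and let $[k]=\{1,\dots,k\}$. A {\bf cover coloring} is a map $E\cup A\to[k]$ in which each of the $k$ color classes is a cover. Consider two conditions:
\begin{description}
\item[(A1)] $d(\cS)\ge k\,r(\cS)$ for every odd subpartition $\cS$;
\item[(A2)] $d(X)\ge k+1$ for every stable set $X$.
\end{description}
We call $G$ {\bf feasible} if it satisfies (A1), and {\bf admissible} if it satisfies both.

\subsection{Previous Results}

We use the following three theorems.

\begin{theorem}[Chen, Jing and Zang \cite{CJZ}]\label{thm:GS}
Let $(V,E)$ be a loopless undirected multigraph of maximum degree at most $k-1$. If $|E[U]|\le k(|U|-1)/2$ for every $U\subseteq V$ of odd size, then $E$ can be partitioned into $k$ matchings.
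\end{theorem}

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:Edm}
Let $(V,A)$ be a digraph and let $R_1,\dots,R_k\subseteq V$. There is a partition $B_1,\dots,B_k$ of $A$ such that every vertex is reachable from $R_\alpha$ in $B_\alpha$ for each $\alpha\in[k]$ if and only if $\rho(X)\ge|\{\alpha:R_\alpha\cap X=\emptyset\}|$ for every nonempty $X\subseteq V$.
\end{theorem}

\begin{theorem}[Kir\'aly and Yokoi \cite{KY}]\label{thm:KY}
In a loopless mixed graph, the convex hull of the incidence vectors of covers is the set of $x\in[0,1]^{E\cup A}$ with $x(H(\cS))\ge r(\cS)$ for every subpartition $\cS$. A cover of minimum weight can be found in polynomial time.
\end{theorem}

Given a coloring $E\to[k]$, let $m(X)$ be the number of colors that appear on no edge of $H(X)$. Applying Theorem \ref{thm:Edm} with $R_\alpha$ the set of endpoints of edges of color $\alpha$ gives the following.

\begin{corollary}\label{cor:Edm}
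A coloring $E\to[k]$ extends to a cover coloring if and only if $m(X)\le\rho(X)$ for every nonempty $X\subseteq V$.
\end{corollary}

\subsection{Tight Subpartitions}

\begin{lemma}\label{lem:random}
If $G$ is feasible, then there is a random cover that contains each element with probability exactly $1/k$. Conversely, if some random cover contains each element with probability at most $1/k$, then $G$ is feasible.
\end{lemma}

\begin{proof}
The converse follows by taking expectations in $|F\cap H(\cS)|\ge r(\cS)$.

Let $G$ be feasible. Then $d(Z)\ge k$ for all nonempty $Z$, so $d(\cS)\ge\frac12\sum_{Z\in\cS}d(Z)\ge k\,r(\cS)$ holds for even $\cS$ too. Form a loopless graph $\widehat G$ by adding vertices $s,s'$ and an edge $ss'$, and replacing each loop at a vertex $v$ by an edge $vs$. Let $\hat x$ be $1$ on $ss'$ and $1/k$ on all other elements. A subpartition that avoids $s$ and $s'$ satisfies its inequality in Theorem \ref{thm:KY}. For any other $\cS$, let $\cS'$ consist of the classes that avoid $s$ and $s'$. Then
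\[
\hat x(H(\cS))\ge \hat x(H(\cS'))+1\ge r(\cS')+1\ge r(\cS).
\]
So $\hat x$ is a convex combination of covers of $\widehat G$. Deleting $ss'$ from each of them gives covers of $G$.
\end{proof}

Let $G$ be feasible. A cover is {\bf typical} if it has positive probability in some distribution on covers in which every element has probability exactly $1/k$. An odd subpartition $\cS$ is {\bf tight} if $d(\cS)=k\,r(\cS)$. A {\bf port} of $\cS$ is an element that lies in $H(Z)$ for exactly one class $Z$. The other elements of $H(\cS)$ are the edges joining two different classes.

\begin{lemma}\label{lem:tight}
Let $\cS$ be tight, and let $F$ be a typical cover or a class of a cover coloring. Then $|F\cap H(\cS)|=r(\cS)$. If $F$ contains a port, then it contains only one, and $|F\cap H(Z)|=1$ for every $Z\in\cS$. In particular, the ports have distinct colors in every cover coloring.
\end{lemma}

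\begin{proof}
The value $|F\cap H(\cS)|$ is at least $r(\cS)$ for every cover, and its average is $d(\cS)/k=r(\cS)$. This gives the first statement. If $F$ contains $t$ ports, then $\sum_{Z\in\cS}|F\cap H(Z)|=2r(\cS)-t=|\cS|+1-t$. Every term of the sum is positive, and the rest follows.
\end{proof}

The next lemma lets us certify that a modified graph is feasible by looking at a single cover.

\begin{lemma}\label{lem:exchange}
Let $F$ be a typical cover of a feasible graph $G$. Obtain $G'$ by deleting a set $P\subseteq F$ and adding a set $Q$ of new edges on $V$. Suppose that $(F\setminus P)\cup Q$ is a cover, and that $d_{G'}(\cS)\ge d_G(\cS)-1$ for every $\cS$. Then $G'$ is feasible.
\end{lemma}

\begin{proof}
By integrality, only a subpartition $\cS$ that is tight in $G$ can violate (A1) in $G'$. For such $\cS$, Lemma \ref{lem:tight} shows that the cover $(F\setminus P)\cup Q$ has exactly $r(\cS)+d_{G'}(\cS)-d_G(\cS)$ elements in $H_{G'}(\cS)$. Hence $d_{G'}(\cS)\ge d_G(\cS)$.
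\end{proof}

\subsection{Solid Sets}

A nonempty set $X$ is {\bf solid} if $\rho(Y)>\rho(X)$ for every nonempty proper subset $Y$ of $X$. These are the in-solid sets of \cite{BBF}. We include a proof of the result that we need.

\begin{lemma}[B\'ar\'asz, Becker and Frank \cite{BBF}]\label{lem:tree}
For every digraph $(V,A)$ there is a tree $T$ on $V$ in which every solid set induces a subtree. Such a tree can be found in polynomial time.
\end{lemma}

\begin{proof}
First, the union of two intersecting solid sets $X,Y$ is solid. Indeed, if $W$ meets a solid set $X$, submodularity gives $\rho(W\cup X)\le\rho(W)$, with strict inequality unless $X\subseteq W$. A nonempty proper subset $W$ of $X\cup Y$ meets, say, $X$. Adding $X$ and then $Y$ to it gives $\rho(X\cup Y)<\rho(W)$. Since singletons are solid, the maximal solid subsets of any set partition that set.

Second, pairwise intersecting solid sets have a common vertex. Otherwise take a minimal counterexample $X_1,\dots,X_l$, so $l\ge3$. The sets $Y_i:=\bigcap_{j\ne i}X_j$ are nonempty and disjoint. With indices modulo $l$, the set $X_{i+1}$ contains both $Y_i$ and $Y_{i+2}$, so $\rho(Y_i)>\rho(X_{i+1})$. But an arc entering some $Y_i$ enters no other $Y_j$ and does enter some $X_j$. Thus $\sum_i\rho(Y_i)\le\sum_j\rho(X_j)$, a contradiction.

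Call a pair $(W,s)$ with $s\in W$ good if every solid set that meets both $W$ and $V\setminus W$ contains $s$. For a good pair we construct a tree on $W$ in which $X\cap W$ is empty or connected for every solid $X$. The pair $(V,s)$, for any $s$, then gives $T$.

Let $Z_1,\dots,Z_l$ be the maximal solid subsets of $W-s$. A solid set that meets $W$ either contains $s$ or lies in some $Z_i$. The set $Z_i$ and the solid sets that contain $s$ and meet $Z_i$ intersect pairwise, so they share a vertex $z_i$. The pair $(Z_i,z_i)$ is good. Take the trees for these pairs and join $s$ to each $z_i$. The resulting tree has the required property.

For the algorithm, an inclusionwise minimal minimizer of $\rho$ among the nonempty subsets of a set is a maximal solid subset of that set. Removing it and repeating finds all maximal solid subsets, by minimum cut computations. A vertex $z\in Z_i$ can serve as $z_i$ exactly when the maximal solid subset of $V-z$ that contains $s$ is disjoint from $Z_i$.
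\end{proof}

\section{Operations on Mixed Graphs}\label{sec:op}

Define the {\bf size} of $G$ as
\[
\|G\|:=|V|+(k+3)|A|+\sum_{e\in E}(\text{number of endpoints of }e).
\]
The first five operations below decrease the size, and the sixth preserves it. For each of them we show how to recover a cover coloring of the original graph.

\subsection{Contraction and Decomposition}

For $|X|\ge2$, the {\bf contraction} $G/X$ identifies $X$ to a single vertex $x$, deletes $A[X]$, and turns the edges of $E[X]$ into loops. A vertex set of $G/X$ has the same set $H(\cdot)$ as its preimage, and it is stable exactly when its preimage is. So contraction preserves feasibility and admissibility. It also maps typical covers to typical covers.

\begin{lemma}\label{lem:contract}
Take a cover coloring of $G/X$. For $\alpha\in[k]$, let $R_\alpha$ be the set of vertices of $X$ that are heads, in $G$, of elements feeding $x$ in color class $\alpha$. Suppose that each nonempty $Y\subseteq X$ is entered by at least $|\{\alpha:R_\alpha\cap Y=\emptyset\}|$ arcs of $A[X]$. Then $G$ has a cover coloring.
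\end{lemma}

\begin{proof}
Every vertex of $R_\alpha$ is reached in color $\alpha$ in $G$ without using $A[X]$. By Theorem \ref{thm:Edm}, we can color $A[X]$ so that all of $X$ is reached in every color. The other vertices are then reached as in $G/X$.
\end{proof}

A tight subpartition $\cS$ is {\bf reducible} if some class has at least two vertices and, in addition, $\cup\cS\ne V$ or some arc enters a class. Put $U:=\cup\cS$. The {\bf decomposition} along $\cS$ produces two graphs.
\begin{itemize}
\item $\Gout$ is obtained by contracting every class to a vertex.
\item $\Gin$ has vertex set $U$. It keeps $E[U]$ and $A[Z]$ for $Z\in\cS$. Every other element of $H(\cS)$ becomes a loop at its head in $U$.
\end{itemize}

\begin{lemma}\label{lem:decomp}
Let $G$ be admissible and let $\cS$ be reducible. Then $\Gin$ and $\Gout$ are admissible and smaller than $G$. If both have cover colorings, then so does $G$.
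\end{lemma}

\begin{proof}
Both graphs are smaller by the definition of reducibility. For $Y\subseteq U$ we have $H_G(Y)\subseteq H_{\Gin}(Y)$, and $Y$ is stable in $G$ if it is stable in $\Gin$. So $\Gin$ is admissible, as is the contraction $\Gout$.

The subpartition $\cS$ is tight in both graphs, with the same ports as in $G$. By Lemma \ref{lem:tight}, we can permute colors so that the two cover colorings agree on the ports. Color the elements with a head in $U$ as in $\Gin$, and the others as in $\Gout$.

Fix a color $\alpha$. If no arc of color $\alpha$ enters a class $Z$, then all of $Z$ is reached in color $\alpha$, just as in $\Gin$. At most one arc of color $\alpha$ enters a class, since such arcs are ports. If there is one, call it $a$ and let $Z_0$ be the class that it enters. By Lemma \ref{lem:tight}, $a$ is the only element of $H(Z_0)$ with color $\alpha$ in either coloring. The coloring of $\Gin$ therefore shows that all of $Z_0$ is reached as soon as the tail of $a$ is.

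We now show that the preimage of every vertex $w$ of $\Gout$ is reached in color $\alpha$ in $G$. We use induction on the length of a shortest path reaching $w$ in color $\alpha$ in $\Gout$. The classes other than $Z_0$ have been dealt with. If $w$ represents $Z_0$, the path ends with $a$, and induction applies to the tail of $a$. If $w\notin U$, each element of $H(w)$ is a port or has no head in $U$, so it has the same color in $G$ as in $\Gout$. Thus $w$ is an endpoint of an edge of color $\alpha$, or induction applies to its predecessor on the path.
\end{proof}

\subsection{Dropping and Splitting}

To {\bf drop} an element $h\in H(v)$ at $v$ means to delete $h$ and, if $h$ is an edge $vw$ with $w\ne v$, to add a loop at $w$. This lowers each $d(\cS)$ and each $d(Y)$ by at most one, and it leaves $d(Y)$ unchanged if $v\notin Y$. A cover coloring of the new graph gives one of $G$: let $h$ take the color of the new loop, or any color if there is no new loop.

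\begin{lemma}\label{lem:drop}
Let $F$ be a typical cover of a feasible graph, let $g$ feed $v$ in $F$, and let $h\in F\cap H(v)$ with $h\ne g$. Then dropping $h$ at $v$ preserves feasibility.
\end{lemma}

\begin{proof}
After $h$ is dropped in $F$, the vertex $v$ is still reached through $g$. Every path destroyed by the operation contains $v$. So we still have a cover, and Lemma \ref{lem:exchange} applies.
\end{proof}

Let $v$ be loop-free, and let $h_1=vy$ and $h_2=vz$ be distinct edges, where $y=z$ is allowed. To {\bf split} them at $v$ means to replace them by an edge $f=yz$ and a loop $\ell$ at $v$. This lowers $d(\cS)$ by at most one. It lowers $d(\cS)$ only when
\begin{equation}\label{eq:sep}
(\cup\cS)\cap\{v,y,z\}\ \text{ equals }\ \{v\}\ \text{ or }\ \{y,z\}.
\end{equation}
A stable set of the new graph contains neither $v$ nor all of $\{y,z\}$. It was therefore stable before, with the same value of $d$. So splitting preserves (A2).

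\begin{lemma}\label{lem:split}
If a graph $G'$ obtained from $G$ by a split has a cover coloring, then so does $G$.
\end{lemma}

\begin{proof}
Let $\ell$ have color $\alpha$ and $f$ have color $\beta$. Give $h_1$ and $h_2$ color $\beta$, and keep all other colors. If $\alpha=\beta$ we are done. Otherwise let $G_2$ be the spanning subgraph of $G$ formed by the colors $\alpha$ and $\beta$. It suffices to partition $G_2$ into two covers.

We have $d_{G_2}(X)\ge2$ for every nonempty $X$. This is due to $h_1,h_2$ if $v\in X$, and to the coloring of $G'$ otherwise. Hence, for any coloring of the edges of $G_2$ with two colors, the condition of Corollary \ref{cor:Edm} (with $k=2$) holds whenever $\rho_{G_2}(X)\ge1$. A nonempty set entered by no arc contains a source component, that is, a strong component of the arcs of $G_2$ that no arc enters. So, as in \cite{Schr00}, it is enough that every source component be incident to edges of both colors.

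This already holds for the source components that avoid $v$. Suppose that $v$ lies in a source component $K$. Contract every strong component and delete the arcs. Call the resulting undirected graph $J$, and count loops twice in its degrees. Every source component has degree at least $2$ in $J$. The component $K$ has degree at least $3$: besides the ends of $h_1$ and $h_2$ at $v$, it has a third edge-end, because it contains an endpoint of an edge of color $\beta$ in $G'$.

We recolor the connected component $J_0$ of $J$ that contains $K$ by a standard argument \cite[Lemma 6.1.1]{BM}. If all degrees in $J_0$ are even, alternate the two colors along an Euler tour starting at $K$. Otherwise add a vertex joined to all vertices of odd degree, and alternate along an Euler tour starting at the new vertex. In either case the tour passes through each vertex of degree at least $2$ in $J_0$ on two consecutive edges of $J_0$. So each such vertex sees both colors.
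\end{proof}

\subsection{Subdividing and Sliding Arcs}

We say that $G$ is {\bf forest-like} if its arcs form a forest when directions and multiplicities are ignored. Suppose that exactly $j$ arcs join $u$ and $v$, in either direction, where $1\le j\le k-1$. To {\bf subdivide} these arcs means to add a new vertex $w$ with $k-j$ loops, and to replace each of the $j$ arcs by an edge from $w$ to its head. The size changes by $k+1-(k+2)j<0$.

\begin{lemma}\label{lem:subdiv}
Let $G$ be admissible and forest-like, and let $G'$ arise by a subdivision. Then $G'$ is admissible. If $G'$ has a cover coloring, then so does $G$.
\end{lemma}

\begin{proof}
A stable set $Y$ of $G'$ avoids $w$, is stable in $G$, and has $d_{G'}(Y)\ge d_G(Y)$. This gives (A2).

For (A1), take a random cover of $G$ from Lemma \ref{lem:random}. Keep its edges and, for each vertex that is not an endpoint of one, only the last arc of a shortest path reaching that vertex. The result is a cover with at most one arc between $u$ and $v$. Let $F$ be the corresponding set in $G'$. It reaches all of $V$ and contains at most one of the $k$ elements of $H(w)$. The numbers $\varepsilon_g:=1/k-\Pr[g\in F]$, for $g\in H(w)$, are nonnegative and sum to $\Pr[F\cap H(w)=\emptyset]$. When $F\cap H(w)=\emptyset$, add one $g\in H(w)$, chosen with probability proportional to $\varepsilon_g$. This gives a random cover of $G'$ in which every element has probability at most $1/k$. So $G'$ is feasible by Lemma \ref{lem:random}.

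Given a cover coloring of $G'$, color each subdivided arc like the edge that replaced it. Each color $\alpha$ appears exactly once in $H(w)$. If it appears on a loop, then class $\alpha$ is a cover of $G$. Otherwise it appears on the edge replacing an arc $pq$, where $\{p,q\}=\{u,v\}$. Consider a path reaching $p$ in color $\alpha$ in $G'$. It does not start at $w$, which has no arcs, nor at $q$, since $G$ is forest-like. Hence $p$ is reached in color $\alpha$ in $G$. Then so is $q$, and so are all other vertices.
\end{proof}

Let $T$ be a tree on $V$. To {\bf slide} an arc $yz$ along $T$ means to replace it by the arc $y'z$, where $y'$ is the neighbor of $z$ on the path in $T$ from $z$ to $y$.

\begin{lemma}\label{lem:slide}
Let $T$ be the tree of Lemma \ref{lem:tree} for the arcs of $G$, and let $G'$ arise by sliding any set of arcs along $T$. If $G'$ has a cover coloring, then so does $G$.
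\end{lemma}

\begin{proof}
Suppose that $Y$ induces a subtree of $T$. If a new arc $y'z$ enters $Y$, then $y\notin Y$, so the old arc $yz$ enters $Y$ too. Thus $\rho_{G'}(Y)\le\rho_G(Y)$.

Restrict a cover coloring of $G'$ to $E$. Given a nonempty set $X$, let $Y$ be an inclusionwise minimal minimizer of $\rho_G$ among its nonempty subsets. Then $Y$ is solid in $G$, so it induces a subtree, and
\[
m(X)\le m(Y)\le\rho_{G'}(Y)\le\rho_G(Y)\le\rho_G(X).
\]
By Corollary \ref{cor:Edm}, the coloring of $E$ extends to a cover coloring of $G$.
\end{proof}

\section{Partitions into Mixed Edge Covers}\label{sec:mec}

The following is the central statement of the paper.

\begin{theorem}\label{thm:main}
Every admissible mixed graph, possibly with loops, has a cover coloring.
\end{theorem}

\subsection{Properties of a Smallest Counterexample}

Suppose that the theorem fails for our fixed $k$. In the next four claims, $G$ is any counterexample of minimum size.

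\begin{claim}\label{cl:red}
$G$ has no reducible subpartition.
\end{claim}

\begin{proof}
This follows from Lemma \ref{lem:decomp} and minimality.
\end{proof}

\begin{claim}\label{cl:sets}
Let $|X|\ge2$. Then $d(X)\ge k+1$, and $d(X)\ge k+2$ if $X$ is loop-free.
\end{claim}

\begin{proof}
We first show that $X$ has a nonempty subset $Y$ with $d(Y)<d(X)$. Suppose not. By minimality $G/X$ has a cover coloring. For each color $\alpha$, choose an element $g_\alpha$ feeding $x$ in that color. Let $Y\subseteq X$ be nonempty, and let $c$ be the number of arcs of $A[X]$ entering $Y$. The other $d(Y)-c$ elements of $H(Y)$ lie in $H(X)$. At most $d(X)-k$ of them are not among the $g_\alpha$. So at least $d(Y)-c-(d(X)-k)\ge k-c$ of the $g_\alpha$ have a head in $Y$. Lemma \ref{lem:contract} now gives a cover coloring of $G$, a contradiction.

By (A1), every nonempty $Y$ has $d(Y)\ge k$, so $d(X)\ge k+1$. This bound, with (A2) for singletons, shows that
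\begin{equation}\label{eq:lf}
d(Y)\ge k+1\quad\text{for every nonempty loop-free set }Y.
\end{equation}
Hence $d(X)\ge k+2$ if $X$ is loop-free.
\end{proof}

\begin{claim}\label{cl:deg}
We have $d(v)=k$ if $v$ has a loop, and $d(v)=k+1$ otherwise.
\end{claim}

\begin{proof}
By admissibility, $d(v)$ is at least the stated value. Suppose that it is larger. Then $d(v)>k$, so some typical cover $F$ has at least two elements in $H(v)$. Choose $g$ feeding $v$ in $F$, and take $g$ to be a loop if possible. Drop another element of $F\cap H(v)$ at $v$. The new graph $G'$ is feasible by Lemma \ref{lem:drop}.

By the choice of $g$, every vertex with a loop in $G$ has one in $G'$. So a stable set $Y$ of $G'$ is loop-free in $G$. If $v\notin Y$, then $d_{G'}(Y)=d_G(Y)\ge k+1$ by \eqref{eq:lf}. If $v\in Y$, then $d_G(Y)\ge k+2$, by Claim \ref{cl:sets} or by the assumption on $v$. Hence $G'$ is admissible. By minimality it has a cover coloring, and then so does $G$, a contradiction.
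\end{proof}

\begin{claim}\label{cl:pairs}
Let $v$ be loop-free, and let $h_1,h_2$ be distinct edges incident to $v$.
\begin{description}
\item[(a)] No typical cover contains both $h_1$ and $h_2$.
\item[(b)] Both edges are ports of a tight subpartition $\cS$ such that every vertex of $\cup\cS$ has a loop.
\end{description}
\end{claim}

\begin{proof}
Let $G'$ arise by splitting $h_1=vy$ and $h_2=vz$ at $v$. It satisfies (A2), it is smaller than $G$, and by Lemma \ref{lem:split} it has no cover coloring. So $G'$ is not feasible. If a typical cover contained $h_1$ and $h_2$, replacing them by $f$ and $\ell$ would give a cover, and $G'$ would be feasible by Lemma \ref{lem:exchange}. This proves (a).

Let $\cS$ violate (A1) in $G'$. Then $\cS$ is tight in $G$ and satisfies \eqref{eq:sep}. In particular $\cup\cS\ne V$, so all classes are singletons by Claim \ref{cl:red}. Suppose that some $w\in\cup\cS$ is loop-free. Since $d(w)=k+1$, some typical cover has two elements in $H(w)$. By Lemma \ref{lem:tight} neither is a port, so both are edges. This contradicts (a) for $w$.

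Thus every vertex of $\cup\cS$ has a loop, and so $v\notin\cup\cS$. By \eqref{eq:sep} we have $y,z\in\cup\cS$, so $h_1$ and $h_2$ are ports.
\end{proof}

The next claim is where the solid sets are used.

\begin{claim}\label{cl:forest}
Some counterexample of minimum size is forest-like.
\end{claim}

\begin{proof}
Let $G_0$ be a counterexample of minimum size, and fix the tree $T$ of Lemma \ref{lem:tree} for its arcs. Slide the arcs along $T$ one at a time, obtaining $G_1,\dots,G_{|A|}$. The last graph is forest-like. All these graphs have the same size, and by Lemma \ref{lem:slide} none has a cover coloring. It remains to show by induction that they are admissible.

Suppose that $G_t$ is admissible. Then it is a counterexample of minimum size, so the claims above apply to it. Let $G_{t+1}$ arise by replacing $yz$ with $y'z$. Each value of $d$ decreases by at most one. If $d(\cS)$ decreases, then some class contains $y'$ and $z$ and is entered by $yz$. By Claim \ref{cl:red}, such an $\cS$ is not tight in $G_t$. If $d(X)$ decreases for a stable set $X$, then $X$ contains $y'$ and $z$, so $d_{G_t}(X)\ge k+2$ by Claim \ref{cl:sets}. Hence $G_{t+1}$ is admissible.
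\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:mec}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a forest-like counterexample of minimum size. We find a cover coloring of $G$ in each of three cases.

\medskip\noindent{\bf Case 1: $A=\emptyset$.}
A loop-free vertex would be incident to $k+1$ edges. Some typical cover would contain two of them, contrary to Claim \ref{cl:pairs}(a). So every vertex $v$ has a loop and $d(v)=k$. Delete the loops. The remaining graph has maximum degree at most $k-1$. Let $U$ have odd size, and apply (A1) to the singletons of $U$. The number of remaining edges inside $U$ is
\[
k|U|-d_G(U)\le k|U|-k\,\frac{|U|+1}{2}=k\,\frac{|U|-1}{2}.
\]
By Theorem \ref{thm:GS}, the remaining edges have a proper coloring with $k$ colors. Give the loops at each vertex the colors missing there. This is a cover coloring of $G$.

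\medskip
Now let $A\ne\emptyset$. Choose a leaf $u$ of the forest formed by the arcs, let $v$ be its neighbor in the forest, and let $j\ge1$ be the number of arcs between $u$ and $v$.

\medskip\noindent{\bf Case 2: $j\le k-1$.}
Subdivide these arcs. By minimality and Lemma \ref{lem:subdiv}, $G$ has a cover coloring.

\medskip\noindent{\bf Case 3: $j\ge k$.}
Let $X:=\{u,v\}$, let $\lambda$ be the number of loop-free vertices in $X$, and let $c$ be the number of edges joining $u$ and $v$. Claims \ref{cl:sets} and \ref{cl:deg} give
\[
k+\max\{1,\lambda\}\le d(X)=d(u)+d(v)-j-c=2k+\lambda-j-c.
\]
Therefore $\lambda\ge1$, $j=k$, $c=0$ and $d(X)=k+\lambda$.

For $w\in X$, let $j_w$ be the number of arcs of $A[X]$ with head $w$, and let $K_w:=H(w)\cap H(X)$. Then $|K_w|=d(w)-j_w$, and $K_u,K_v$ partition $H(X)$. Write $X=\{p,q\}$, where $p$ is loop-free and $p=u$ if $\lambda=2$. Since $j_p+j_q=k$, we have $|K_p|=j_q+1$. Comparing expectations, we find a typical cover $F$ that has more elements in $K_p$ than it has arcs from $p$ to $q$.

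Let $\bar F$ be the image of $F$ in $G/X$. We claim that there are distinct elements $g$ and $h$ such that $g$ feeds $x$ in $\bar F$ and $h\in F\cap K_p$. This is clear if $|F\cap K_p|\ge2$. Otherwise $F\cap K_p=\{h\}$ and $F$ has no arc from $p$ to $q$. Since $G$ is forest-like, a path reaching $q$ in $F$ then avoids $p$. So an element $g$ feeding $q$ in $F$ lies in $K_q$ and feeds $x$ in $\bar F$, as claimed.

Let $G'$ arise from $G/X$ by dropping $h$ at $x$. It is feasible by Lemma \ref{lem:drop}. No loop of $G$ has been removed, so a stable set $Y$ of $G'$ has a loop-free preimage in $G$. Thus $d_{G'}(Y)\ge k+1$, by \eqref{eq:lf} if $x\notin Y$ and by Claim \ref{cl:sets} if $x\in Y$. So $G'$ is admissible, and by minimality it has a cover coloring. This gives a cover coloring of $G/X$ in which, for each color $\alpha$, some $g_\alpha\in H(X)-h$ feeds $x$ in that color.

We check the condition of Lemma \ref{lem:contract}. It holds for $Y=X$. For $w\in X$, let $n_w$ be the number of colors $\alpha$ with $w\in R_\alpha$. The condition for $Y=\{w\}$ is $n_w\ge k-j_w$, that is,
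\begin{equation}\label{eq:need}
n_w\ge|K_w|-(d(w)-k).
\end{equation}

If $\lambda=1$, the $k$ elements $g_\alpha$ make up all of $H(X)-h$. So $n_p\ge|K_p|-1$ and $n_q\ge|K_q|$, which is \eqref{eq:need}.

If $\lambda=2$, exactly one element of $H(X)-h$ is not among the $g_\alpha$, so $n_q\ge|K_q|-1$. Since $p=u$ is a leaf, $K_p$ consists of edges. By Claim \ref{cl:pairs}(b), any two of them are ports of a tight subpartition all of whose vertices have loops. That subpartition avoids $X$, so it is tight in $G/X$ with the same ports. By Lemma \ref{lem:tight}, the edges of $K_p$ have distinct colors. Each of them feeds $x$ in its color, so $n_p\ge|K_p|$. Again \eqref{eq:need} holds.

Lemma \ref{lem:contract} gives a cover coloring of $G$. So there is no counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mec}]
The upper bound was shown in the Introduction. Let $k:=\min\{\delta(G)-1,\lfloor\Phi(G)\rfloor\}$, and assume that $k\ge1$, since otherwise there is nothing to prove. Then $G$ is admissible, and Theorem \ref{thm:main} gives $k$ disjoint mixed edge covers.
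\end{proof}

\section{Partitions into Matching Forests}\label{sec:mf}

\subsection{Proof of Theorem \ref{thm:mf}}

Only the upper bound needs proof. Let $G$ be loopless and let $k\ge\Delta(G)+1$. Form $G^{(k)}$ by adding $k-d(v)\ge1$ loops at each vertex $v$. This graph has no stable set, so it satisfies (A2). For every subpartition $\cS$, counting the heads in $\cup\cS$ gives
\[
d_{G^{(k)}}(\cS)=k\,|{\cup\cS}|-i(\cS),
\]
where $i(\cS)$ is taken in $G$. Hence $G^{(k)}$ is feasible if and only if $k\ge\Gamma(G)$.

For $k=\max\{\Delta(G)+1,\lceil\Gamma(G)\rceil\}$, Theorem \ref{thm:main} gives a cover coloring of $G^{(k)}$. Every vertex is a head of exactly $k$ elements, and so of exactly one element of each color. Let $F$ be a color class with its loops removed. Suppose that $F$ contains a cycle when directions are ignored. The cycle has as many elements as vertices, and no two of its elements share a head, so it is a directed cycle. No other element of this color has a head on the cycle. So its vertices are not reached in this color, a contradiction. Thus $F$ is a matching forest, and $\chi(G)\le k$. \qed

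\subsection{Remark on the Vizing-Type Bound}

Keijsper's bound follows from Theorem \ref{thm:mf} and a count.

\begin{proposition}
Let $G$ be loopless. Suppose that any two vertices are joined by at most $\mu\ge1$ edges, and by at most $\mu$ arcs in each direction. Then $\Gamma(G)\le\Delta(G)+\mu$, and hence $\chi(G)\le\Delta(G)+\mu$.
\end{proposition}

\begin{proof}
Put $K:=\Delta+\mu$. Let $\cS$ be odd, with $t$ classes and $n$ vertices, and let $i(\cS)$ count $e$ edges and $a$ arcs. We must show that $2e+2a\le K(n-1)+K(n-t)$. Counting heads gives $2e+a\le\Delta n=Kn-\mu n$. A class of size $s$ spans at most $\min\{\Delta s,\mu s(s-1)\}\le K(s-1)$ arcs, so $a\le K(n-t)$. Adding the two bounds settles the case $K\le\mu n$.

Let $K>\mu n$. If $a=0$, then $2e\le\mu n(n-1)\le K(n-1)$. Otherwise some class has size $s\ge2$, and it spans at most $\mu n(s-1)\le K(s-1)-(K-\mu n)$ arcs. So $a\le K(n-t)-(K-\mu n)$, and adding the bound on $2e+a$ finishes the proof.
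\end{proof}

\section{Algorithms}\label{sec:alg}

We prove Theorem \ref{thm:alg}. Parallel elements are listed separately in the input, so all relevant values of $k$ are polynomially bounded.

\begin{lemma}\label{lem:test}
In polynomial time, we can test feasibility and admissibility, and find an odd subpartition violating {\rm (A1)} if there is one.
\end{lemma}

\begin{proof}
The graph $G$ is feasible exactly when the vector $\hat x$ in the proof of Lemma \ref{lem:random} lies in the cover polytope of $\widehat G$. This can be tested by Theorem \ref{thm:KY} and the equivalence of optimization and separation \cite{GLS}. A feasible graph satisfies (A2) exactly when $d(X)+|E[X]|\ge k+1$ for all nonempty $X$. This function of $X$ is $\rho(X)$ plus a modular function, so it can be minimized in polynomial time \cite{GLS}.

Let $G$ be infeasible. Contract pairs of vertices as long as this can be done with the graph remaining infeasible. After that, every violating subpartition has only singleton classes. Now consider the vertices in turn, and add $k|V|$ loops at a vertex whenever this keeps the graph infeasible. In the final graph, a violating subpartition avoids every vertex that received loops and contains every other vertex. This identifies the subpartition, and its preimage violates (A1) in $G$.
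\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Apply Lemma \ref{lem:test} to $G$ and to the graphs $G^{(k)}$ to find the required values of $k$. It then suffices to compute a cover coloring of an admissible graph. We do so recursively. A call performs the steps below until it first recurses. It then recovers a coloring of its input by the proofs in Section \ref{sec:op}, using the polynomial-time version of Theorem \ref{thm:Edm} \cite{Lovasz}.

\begin{enumerate}
\item Compute the tree $T$, and slide the arcs one at a time. At the start and after each slide, test the conclusion of Claim \ref{cl:sets}, first for all sets and then for loop-free sets. This is done by minimizing the submodular function $d$ over the sets containing a given pair of vertices. If a test fails, contract the set found and recurse. If the next slide would destroy feasibility, find a subpartition that it would violate. By the proof of Claim \ref{cl:forest}, this subpartition is reducible in the current graph, so decompose along it and recurse on both parts.
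\item Try all drops and all splits. If one gives an admissible graph, recurse on that graph.
\item Every split now gives an infeasible graph. If $A\ne\emptyset$, find a violating subpartition for each split. If one of these is reducible, decompose along it and recurse.
\item The graph is now forest-like, and the proofs of Claims \ref{cl:sets}--\ref{cl:pairs} show that their conclusions hold, except that Claim \ref{cl:pairs}(b) is not needed when $A=\emptyset$. Proceed as in Section \ref{sec:final}: call the edge-coloring algorithm in Case 1, and recurse in Cases 2 and 3.
\end{enumerate}

Each call takes polynomial time, apart from at most two recursive calls on smaller graphs. So the depth of the recursion is at most the size $N$ of the initial graph. Two calls are made only in a decomposition of a graph with $A\ne\emptyset$, and then $\Gin$ and $\Gout$ receive disjoint sets of arcs. Hence at each depth at most $|A|$ calls have arcs. A call without arcs starts a chain of at most $N$ calls. The total number of calls is therefore $O((|A|+1)N^2)$.
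\end{proof}

\end{document}
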